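\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\fa}{\mathfrak{a}}
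\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title[Bad approximability for an interval of weights]{Quaternionic pairs that are badly approximable for an interval of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are pairs of quaternions which are badly approximable, with a single constant, for all weights near $(1/2,1/2)$, and that they form a set of Hausdorff dimension exactly $2$. This gives real matrices that are uniformly badly approximable for a continuum of weights.
\end{abstract}

\subjclass[2020]{11J13, 11J83, 37A17}
\keywords{Diophantine approximation, Schmidt's conjecture, Littlewood's conjecture, quaternions, bounded orbits.}

\maketitle
\tableofcontents

\section{Introduction}

For how many weights at once can a point be badly approximable? Recall that a \emph{weight} is a tuple $\rr=(r_1,\dots,r_d)$ of nonnegative numbers with sum $1$, and that $\Bad(\rr)$ consists of the $x\in\RR^d$ with
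$$\inf_{q\in\NN}\ \max_{1\le l\le d}\ q^{r_l}\,\mathrm{dist}(qx_l,\ZZ)>0.$$
A counterexample to Littlewood's conjecture would lie in $\Bad(\rr)$ for every two-dimensional weight, with infimum bounded below independently of $\rr$. So any family of weights for which no such point exists would prove the conjecture. This observation led Schmidt \cite{Sc} to ask whether two sets $\Bad(\rr)$ must meet. Badziahin, Pollington and Velani \cite{BPV} proved that they do for $d=2$, and Beresnevich \cite{Be} treated all $d$.

Kleinbock \cite{Kl} asked whether these sets, and their analogues $\Bad(\rr;\bs)$ for matrices, are winning for Schmidt's game. This was established by An \cite{An} for $d=2$, by Guan and Yu \cite{GY} for a one-parameter family of weights in each dimension, and by Beresnevich, Nesharim and Yang \cite{BNY} for all vectors. Wu recently settled the general case.

\begin{theorem}[\cite{Wu}]\label{T:Wu}
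Every set $\Bad(\rr;\bs)$ of weighted badly approximable real matrices is hyperplane absolute winning. Hence the intersection of countably many such sets has full Hausdorff dimension.
\end{theorem}

Countable families of weights are thus understood, and the next case is an interval of weights. Games give no information about it. For real pairs, the proof of the theorem of Einsiedler, Katok and Lindenstrauss on Littlewood's conjecture uses only an open cone of diagonal matrices, and so yields the following.

\begin{theorem}[\cite{EKL}]\label{T:EKL}
Let $I\subset[0,1]$ be an interval of positive length. The points of $\RR^2$ that lie in $\Bad(1-t,t)$ for all $t\in I$, with a constant independent of $t$, form a set of Hausdorff dimension zero.
\end{theorem}

The set in Theorem \ref{T:EKL} is expected to be empty. We show that over the quaternions the answer is different.

Let $\HH=\CC+\CC j$ be Hamilton's quaternions, let $\cO=\ZZ[i]+\ZZ[i]j$, and let $\|x\|$ be the distance from $x\in\HH$ to $\cO$. See \cite{DE} for background on approximation in $\HH$. For $t\in[0,1]$ and $c>0$, put
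$$\Bad_c^{\HH}(t)=\Big\{(\alpha,\beta)\in\HH^2:\ \max\big\{|q|^{1-t}\|\alpha q\|,\ |q|^{t}\|\beta q\|\big\}\ge c\ \text{ for all } q\in\cO\setminus\{0\}\Big\},$$
and for $0<\epsilon\le1/2$ put
$$\bB(\epsilon)=\bigcup_{c>0}\ \bigcap_{|t-1/2|\le\epsilon}\Bad_c^{\HH}(t).$$
Replacing $\cO$ by the Hurwitz order does not change $\bB(\epsilon)$. Our main result is as follows.

\begin{theorem}\label{T:main}
There is a constant $C$ such that for all $\epsilon\in(0,1/2]$,
$$2-C\epsilon\le\dim_H\bB(\epsilon)\le2.$$
In particular, the pairs of quaternions that are badly approximable with one constant for all weights in some neighborhood of $(1/2,1/2)$ form a set of Hausdorff dimension $2$.
\end{theorem}

By choosing $t$ so that the two terms of the maximum agree, we see that each $(\alpha,\beta)\in\bB(\epsilon)$ satisfies, for some $c>0$,
$$|q|\,\|\alpha q\|\,\|\beta q\|\ge c^2\qquad\text{whenever}\qquad |q|^{-2\epsilon}\le\frac{\|\alpha q\|}{\|\beta q\|}\le|q|^{2\epsilon}.$$
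So the quaternionic Littlewood conjecture becomes false when the two errors are required to be this balanced.

Identify $\HH$ with $\RR^4$, and a quaternion with the matrix of left multiplication by it. We obtain a statement in the setting of Theorem \ref{T:Wu}.

\begin{corollary}
Let $\bs=(\frac14,\frac14,\frac14,\frac14)$ and $\rr_t=((1-t)\bs,t\bs)\in\RR^8$. For small $\epsilon>0$, the real $8\times4$ matrices that lie in $\Bad(\rr_t;\bs)$ for all $t\in[\frac12-\epsilon,\frac12+\epsilon]$, with a constant independent of $t$, form a set of Hausdorff dimension at least $2-C\epsilon$.
\end{corollary}

It matters here that $\bs$ is fixed. If $\rr$ and $\bs$ may vary together, diagonal matrices give trivial examples.

Theorem \ref{T:main} does not decide whether a real \emph{vector} can be badly approximable for uncountably many weights. Nor does it decide the quaternionic Littlewood conjecture, whose exceptions lie in $\bB(1/2)$. The constant $C$ depends on a spectral gap, and we have not computed it.

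\smallskip

\noindent{\it Relation with homogeneous dynamics.}
Let $D=\QQ\cO$ and let $\bG$ be the $\QQ$-group $\SL_3(D)$. Set $G=\SL_3(\HH)$, $\Gamma=\SL_3(\cO)$ and $X=G/\Gamma$. Let $A$ be the group of the matrices
$$a(y_1,y_2)=e^{-(y_1+y_2)/3}\,\diag(1,e^{y_1},e^{y_2}),\qquad y_1,y_2\in\RR,$$
and consider the cone
$$A_\epsilon=\{a((2-t)\tau,(1+t)\tau):\ \tau\ge0,\ |t-1/2|\le\epsilon\}.$$
For $P=(\alpha,\beta)$, let $u_P\in G$ be the map $(q,p_1,p_2)\mapsto(q,p_1-\alpha q,p_2-\beta q)$. If $P\in\bB(\epsilon)$, then $A_\epsilon u_P\Gamma$ is bounded in $X$.

The space $X$ contains compact $A$-invariant sets on which the action has a rank one factor. This phenomenon was discovered by Rees (see \cite[\S5]{LW}); other nonhomogeneous orbits of diagonal groups are constructed in \cite{Ma} and \cite{WW}. Such a set supplies many bounded orbits, but we need one that starts at a point $u_P\Gamma$. For a ray in $A$ this is no restriction. For an open cone it amounts to two exact equations over $\HH$.

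To solve them, we use two such compact sets that share a compact $A$-orbit, and pass back and forth between them, in the spirit of the classical concatenation of orbit segments. The two sets correspond to noncommuting root subgroups. An excursion into one followed by an excursion into the other therefore produces a correction in the third root direction. We choose these corrections so that both equations hold in the limit.

\smallskip

\noindent{\it Organization of the paper.}
Section \ref{S:pre} states the two deep results that we use and reduces Theorem \ref{T:main} to Lemmas \ref{L:lower} and \ref{L:entropy}. Section \ref{S:moves} introduces a lattice and the excursions, which we call moves. Section \ref{S:key} shows that a suitable sequence of moves converges to a point of $\bB(\epsilon)$. The two lemmas are proved in Sections \ref{S:lower} and \ref{S:entropy}.

\section{Preliminaries}\label{S:pre}

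Coordinates in $\HH^3$ are indexed by $0,1,2$. For a vector or a row, $|\cdot|$ denotes the largest absolute value of an entry. The matrix units are $E_{lm}$, and $\HH^1\cong\SU(2)$ is the group of unit quaternions.

\subsection{Spectral gap}

The lower bound in Theorem \ref{T:main} uses a theorem of Bourgain and Gamburd.

\begin{theorem}[{\cite[Theorem 1]{BG}}]\label{T:BG}
Let $\Sigma\subset\SU(2)$ be a finite symmetric set of matrices with algebraic entries, containing the identity and generating a Zariski dense subgroup of $\SL_2(\CC)$. Then the operator $\mathcal{T}f(x)=\frac1{\#\Sigma}\sum_{s\in\Sigma}f(sx)$ has norm less than $1$ on the functions of mean zero in $L^2(\SU(2))$.
\end{theorem}

\subsection{Measure rigidity}

Let $\tilde A$ be the group of real diagonal matrices of determinant $1$. It is a maximal split torus of $G$ and contains $A$ with finite index. The upper bound uses the following case of a theorem of Einsiedler and Lindenstrauss.

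\begin{theorem}[{\cite[Theorem 1.1]{EL}}]\label{T:EL}
Let $\mu$ be an $\tilde A$-invariant ergodic probability measure on $X$. There are $g\in G$ and a connected reductive $\QQ$-subgroup $\bL$ of $\bG$ such that $A\subset g\bL(\RR)g^{-1}$ and $\mu$ is supported on the closed orbit $g\bL(\RR)\Gamma$. The group $\bL$ is an almost direct product of a $\QQ$-anisotropic torus and semisimple $\QQ$-groups $\bL_I,\bL_R,\bL_Z$. Up to finite index, $\mu$ is a product of measures on the corresponding four spaces, and:
\begin{enumerate}
\item the measure belonging to $\bL_I$ is a Haar measure;
\item $g^{-1}Ag$ meets each $\QQ$-simple factor of $\bL_R$ in a group of rank one;
\item the measure belonging to $\bL_Z$ has zero entropy for every element of the acting group.
\end{enumerate}
\end{theorem}

\subsection{Reduction of Theorem \ref{T:main}}

The theorem follows from the next two lemmas.

\begin{lemma}\label{L:lower}
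There is a constant $C_0>0$ such that for all $\omega\ge1$, with $Q=\omega+C_0$,
$$\dim_H\bB\Big(\frac1{8Q}\Big)\ge\frac{2\omega}{Q+4}.$$
\end{lemma}

\begin{lemma}\label{L:entropy}
Let $a=a(1,1)$. Every compactly supported $\tilde A$-invariant ergodic probability measure $\mu$ on $X$ has $h_\mu(a)\le2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main} modulo Lemmas \ref{L:lower} and \ref{L:entropy}]
Put $C=16(C_0+4)$. If $1/(8\epsilon)\ge C_0+1$, the lower bound is Lemma \ref{L:lower} with $Q=1/(8\epsilon)$. Otherwise $2-C\epsilon<0$.

For the upper bound we follow \cite[\S\S8--10]{EKL}. Fix $\epsilon$ and $c\in(0,1]$, and identify $g\Gamma$ with the lattice $g\cO^3$. Let $Y$ be the set of $x\in X$ such that no lattice in $A_\epsilon x$ has a nonzero vector of norm less than $c$. Then $A_\epsilon Y\subset Y$, and $Y$ is compact by Mahler's criterion. The vectors of $a((2-t)\tau,(1+t)\tau)u_P\cO^3$ are
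$$\big(e^{-\tau}q,\ e^{(1-t)\tau}(p_1-\alpha q),\ e^{t\tau}(p_2-\beta q)\big).$$
Considering the cases $q=0$, $0<|q|\le e^\tau$ and $|q|>e^\tau$, we see that $\bigcap_{|t-1/2|\le\epsilon}\Bad^{\HH}_c(t)$ is contained in $\mathcal{P}=\{P:u_P\Gamma\in Y\}$. It suffices to show $\dim_H\mathcal{P}\le2$.

We have $a^nu_Pa^{-n}=u_{e^nP}$. Let $r>0$ be small compared with the injectivity radius on $Y$. If $P,P'\in\mathcal{P}$ and $e^{-n}r\le|P-P'|\le r$, then $r\le e^m|P-P'|\le er$ for some $0\le m\le n$. The points $a^mu_P\Gamma$ and $a^mu_{P'}\Gamma$ are then at distance $\gg r$. Counting separated sets gives $\dim_H\mathcal{P}\le h_{\mathrm{top}}(a|_Y)$.

Suppose this entropy exceeds $2$. By the variational principle there is an $a$-invariant probability measure $\nu$ on $Y$ with $h_\nu(a)>2$. Its translates by $A_\epsilon$ are supported on $Y$ and have the same entropy. Average them over larger and larger balls in $A_\epsilon$ and pass to a limit. Entropy is affine, and it is upper semicontinuous for measures on a fixed compact set; this is \cite[\S9]{EKL}, applied in $\SL_{12}(\RR)/\SL_{12}(\ZZ)$. So the limit is an $A$-invariant measure on $Y$ with entropy greater than $2$. Averaging over $\tilde A/A$ and taking an ergodic component, we contradict Lemma \ref{L:entropy}.
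\end{proof}

\section{A lattice and its moves}\label{S:moves}

Throughout, $k\in\{1,2\}$ and $k'=3-k$.

\subsection{Attaching two groups to a lattice}

Let $E\subset\CC$ be the splitting field of $x^3-3x-4$. This polynomial is irreducible with discriminant $-18^2$, so $\mathrm{Gal}(E/\QQ)\cong S_3$ and $i\in E$. Let $\sigma$ generate $\mathrm{Gal}(E/\QQ(i))$ and put $\sigma_l=\sigma^l$. Define
$$\Lambda=\big\{(\sigma_l(e)+\sigma_l(f)j)_{l=0,1,2}:\ e,f\in\cO_E\big\}\subset\HH^3,\qquad \iota(e)=\diag(\sigma_0e,\sigma_1e,\sigma_2e).$$
A basis of $\cO_E$ over $\ZZ[i]$ gives a matrix $g_*\in\GL_3(\CC)$ with $\Lambda=g_*\cO^3$.

Let $\pi_k$ be the transposition of $0$ and $k$, and let $\rho_k$ be the involution $e\mapsto\overline{\sigma_ke}$ of $E$. Complex conjugation inverts $\sigma$, so
\begin{equation}\label{E:galois}
\sigma_l(\rho_ke)=\overline{\sigma_{\pi_k(l)}(e)}\qquad(l=0,1,2).
\end{equation}
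The fixed field $F_k$ of $\rho_k$ is a cubic field with one real and one complex place. Put $J_k=\sum_ljE_{l,\pi_k(l)}$. By \eqref{E:galois},
$$J_k\Lambda=\Lambda,\qquad J_k^2=-1,\qquad J_k\,\iota(e)=\iota(\rho_ke)J_k.$$
Hence $\cR_k=\iota(\cO_E)+\iota(\cO_E)J_k$ is an order in a quaternion algebra over $F_k$, and $\cR_k\Lambda\subset\Lambda$.

The real span of $\cR_k$ consists of the matrices $h$ with
$$h_{00},h_{kk}\in\CC,\qquad h_{0k},h_{k0}\in\CC j,\qquad h_{k'k'}\in\HH,$$
and all other entries zero. Conjugating the block with indices $0,k$ by $\diag(1,j)$ identifies this span with $M_2(\CC)\times\HH$. In particular, $\QQ\cR_k$ is a division algebra. Let $\cS_k$ be the subgroup corresponding to $\SL_2(\CC)\times\HH^1$. The norm one group $\Gamma_k=\cR_k\cap\cS_k$ preserves $\Lambda$ and is a cocompact lattice in $\cS_k$ (see \cite[Chapter 8]{MR}).

\begin{lemma}\label{L:norm}
If $h\in\cS_k$ and $x\in h\Lambda\setminus\{0\}$, then $|x_0||x_1||x_2|\ge1$.
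\end{lemma}

\begin{proof}
Write $x_l=z_l+w_lj$ with $z_l,w_l\in\CC$, and put
$$N(x)=|z_0\bar z_k+w_0\bar w_k|\,|x_{k'}|\le|x_0||x_1||x_2|.$$
Since $jx_k=-\bar w_k+\bar z_kj$, the factor $\SL_2(\CC)$ acts by left multiplication on the matrix $\left(\begin{smallmatrix}z_0&w_0\\-\bar w_k&\bar z_k\end{smallmatrix}\right)$. So $N$ is invariant under $\cS_k$, and we may assume $x\in\Lambda$.

Let $x$ be given by $e,f\in\cO_E$, and put $n=e\rho_k(e)+f\rho_k(f)\in\cO_{F_k}$. By \eqref{E:galois}, we have $n=z_0\bar z_k+w_0\bar w_k$, $\sigma_k(n)=\bar n$ and $\sigma_{k'}(n)=|x_{k'}|^2>0$. Thus $N(x)^2=N_{F_k/\QQ}(n)$ is a positive integer.
\end{proof}

The next lemma rests on the known fact that a spectral gap gives approximation by words of logarithmic length (cf.\ \cite{HRC}).

\begin{lemma}\label{L:dense}
There is a constant $C_1$ such that for all $u\in\HH^1$ and $\ell\ge1$, some $\gamma\in\Gamma_k$ satisfies
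$$|\gamma_{k'k'}-u|\le e^{-\ell},\qquad e^{-C_1\ell}\le|\gamma_{00}|,|\gamma_{0k}|,|\gamma_{k0}|,|\gamma_{kk}|\le e^{C_1\ell}.$$
\end{lemma}

\begin{proof}
The group $\Gamma_k$ is finitely generated and not virtually solvable. The homomorphism $\gamma\mapsto\gamma_{k'k'}$ is injective, because $\QQ\cR_k$ is a division algebra. Its image in $\SU(2)$ is therefore Zariski dense in $\SL_2(\CC)$, and it has algebraic entries. Let $\lambda<1$ be the norm given by Theorem \ref{T:BG} for a finite generating set.

Choose $u'\in\HH^1$ within $e^{-\ell}/2$ of $u$ and at distance at least $e^{-\ell}/10$ from $\CC\cup\CC j$. Let $U,V\subset\HH^1$ be the balls of radius $e^{-\ell}/30$ about $1$ and $u'$. Both have Haar measure $m\asymp e^{-3\ell}$, and
$$\langle\mathcal{T}^n1_V,1_U\rangle\ge m^2-\lambda^nm.$$
This is positive for some $n=O(\ell)$. Hence there is $\gamma\in\Gamma_k$ of word length $O(\ell)$ with $|\gamma_{k'k'}-u'|\le e^{-\ell}/15$.

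Write $\gamma=\iota(f_1)+\iota(f_2)J_k$ with $f_1,f_2\in\cO_E$. The bound on the word length gives $|\sigma_lf_1|,|\sigma_lf_2|\le e^{O(\ell)}$ for all $l$. Both $f_1$ and $f_2$ are nonzero, since $\gamma_{k'k'}\notin\CC\cup\CC j$. So the product over $l$ of each of these absolute values is at least $1$, which gives the lower bounds.
\end{proof}

\subsection{Moves}

Let $\Delta$ be the group of matrices $d=\diag(d_0,d_1,d_2)\in\GL_3(\HH)$ with $|d_0d_1d_2|=1$. For $\xi,\eta\in\HH$ and $d\in\Delta$, put
$$u_k(\xi)=I+\xi E_{k0},\qquad v_k(\eta)=I+\eta E_{0k},\qquad \Pi_k(d)=d_k\,\CC j\,d_0^{-1}.$$
Thus $\Pi_k(d)$ is a real plane in $\HH$.

\begin{definition}
Let $d,d'\in\Delta$. A \emph{move of type $k$ from $d$ to $d'$} is a pair $(\xi,\eta)\in\Pi_k(d)\times\HH$ such that $v_k(\eta)u_k(\xi)\,d\Lambda=d'\Lambda$.
\end{definition}

If $\xi\in\Pi_k(d)$, then $d^{-1}u_k(\xi)d\in\cS_k$. So Lemma \ref{L:norm} gives
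\begin{equation}\label{E:product}
|x_0||x_1||x_2|\ge1\qquad\text{for all }x\in u_k(\xi)\,d\Lambda\setminus\{0\}.
\end{equation}

Every $h\in\cS_k$ with $h_{kk}\ne0$ factors uniquely as $h=b\,v_k(\eta_h)u_k(\xi_h)$, with $b\in\cS_k$ diagonal and $\xi_h,\eta_h\in\CC j$. Comparing entries gives
\begin{equation}\label{E:bruhat}
b_0\in\CC,\qquad b_{k'}=h_{k'k'},\qquad |\xi_h|=\frac{|h_{k0}|}{|h_{kk}|},\qquad|\eta_h|=|h_{0k}||h_{kk}|.
\end{equation}
When $h=\gamma\in\Gamma_k$, we have $\gamma\Lambda=\Lambda$, and therefore
\begin{equation}\label{E:move}
(\xi,\eta)=(d_k\xi_\gamma d_0^{-1},\ d_0\eta_\gamma d_k^{-1})
\end{equation}
is a move of type $k$ from $d$ to $db^{-1}$.

The first lemma aims a move at a prescribed point of $\Pi_k(d)$.

\begin{lemma}\label{L:aim}
There is a constant $C_2\ge1$ such that for all $d\in\Delta$, $\zeta\in\Pi_k(d)$ and $R\in\RR$, there is a move $(\xi,\eta)$ of type $k$ from $d$ with
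$$|\xi-\zeta|\le C_2e^{-R},\qquad|\eta|\le C_2e^{R}.$$
\end{lemma}

\begin{proof}
In view of \eqref{E:move}, we may replace $(\zeta,R)$ by $(d_k^{-1}\zeta d_0,\ R+\log|d_kd_0^{-1}|)$ and assume $d=I$.

The open set $\{h\in\cS_k:h_{kk}\ne0\}$ maps onto $\Gamma_k\backslash\cS_k$. Indeed, if $h_{kk}=0$ and $\gamma$ is as in Lemma \ref{L:dense}, then $(\gamma h)_{kk}=\gamma_{k0}h_{0k}\ne0$. Since the quotient is compact, some compact subset $\Omega$ of this open set also maps onto it.

Let $s\in\cS_k$ be diagonal with $s_0=e^{-R/2}$, $s_k=e^{R/2}$ and $s_{k'}=1$. Choose $\gamma\in\Gamma_k$ such that $h=\gamma\,(s\,u_k(\zeta))^{-1}\in\Omega$. Then
$$\gamma=b\,v_k(\eta_h)u_k(\xi_h)\,s\,u_k(\zeta)=bs\,v_k(e^R\eta_h)\,u_k(\zeta+e^{-R}\xi_h).$$
Since $\xi_h$ and $\eta_h$ are bounded on $\Omega$, the move \eqref{E:move} is as required.
\end{proof}

The errors that we shall correct range over all of $\HH$, whereas $\Pi_k(d)$ is only a plane. The second lemma uses a move of one type to turn the plane of the other type into a prescribed position.

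\begin{lemma}\label{L:turn}
There is a constant $C_3$ with the following property. For all $d\in\Delta$, $\theta\in\HH$, $R\in\RR$ and $\ell\ge1$, there are a move $(\xi,\eta)$ of type $k$ from $d$ to some $d'$, and a point $\zeta\in\Pi_{k'}(d')$, such that
$$|\xi|\le e^{-R},\qquad e^R\le|\eta|\le e^{R+C_3\ell},\qquad|\zeta\eta-\theta|\le e^{-\ell}|\theta|.$$
\end{lemma}

\begin{proof}
By Dirichlet's unit theorem there is $\varepsilon\in\cO_E^\times$ with $|\sigma_k\varepsilon|\ne|\varepsilon|$. Replacing $d$ by $d\,\iota(\varepsilon)^n$ changes neither $d\Lambda$ nor $\Pi_k(d)$. So we may assume that
$$R+2C_1\ell\le\log|d_0d_k^{-1}|\le R+2C_1\ell+O(1).$$
Write $d_{k'}^{-1}\theta d_k=ru^{-1}$ with $r\ge0$ and $u\in\HH^1$. Take $\gamma$ from Lemma \ref{L:dense}, and let $(\xi,\eta)$ be the move \eqref{E:move}. The bounds on $\xi$ and $\eta$ follow from \eqref{E:bruhat}.

Again by \eqref{E:bruhat}, we have $d'_{k'}=d_{k'}\gamma_{k'k'}^{-1}$ and $d'_0\in d_0\CC^\times$. Since $\eta_\gamma^{-1}\in\CC j$, the point
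$$\zeta=r\,d_{k'}\gamma_{k'k'}^{-1}\eta_\gamma^{-1}d_0^{-1}$$
lies in $\Pi_{k'}(d')$. Finally,
$$\zeta\eta-\theta=r\,d_{k'}(\gamma_{k'k'}^{-1}-u^{-1})d_k^{-1}$$
has absolute value $|\theta|\,|\gamma_{k'k'}-u|\le e^{-\ell}|\theta|$.
\end{proof}

\section{A key proposition}\label{S:key}

\begin{definition}\label{D:chain}
Let $0<\kappa\le1$. A \emph{$\kappa$-chain} consists of:
\begin{itemize}
\item a matrix $g_0\in g_*\GL_3(D)$ such that all entries of $g_0-I$ have absolute value at most $1/10$;
\item for each $n\ge1$, a move $(\xi_n,\eta_n)$ of some type $k_n$ from $d^{(n-1)}$ to $d^{(n)}$, where $d^{(0)}=I$;
\item real numbers $T_0\ge10\kappa^{-2}$ and $S_n,T_n$ $(n\ge1)$ such that
\begin{equation}\label{E:chain}
|\xi_n|\le e^{-S_n},\qquad|\eta_n|\le e^{T_n},\qquad(1+\kappa)T_{n-1}\le S_n\le T_n.
\end{equation}
\end{itemize}
\end{definition}

Given a $\kappa$-chain, put
$$Z=g_0^{-1}\Lambda,\qquad g_n=v_{k_n}(\eta_n)u_{k_n}(\xi_n)g_{n-1},\qquad G_n=S_n-T_{n-1}.$$
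The lattice $Z$ is commensurable with $\cO^3$, and $g_nZ=d^{(n)}\Lambda$. We call $G_n$ the \emph{gap} of the $n$-th move. By \eqref{E:chain}, we have $G_n\ge\kappa T_{n-1}$, and each of the sequences $\kappa T_n$, $T_n$, $S_n$ grows by at least $10$ at every step. Therefore
\begin{equation}\label{E:sums}
\begin{gathered}
\sum_{m\ge1}e^{-G_m}\le10^{-4},\qquad\sum_{m>n}e^{-G_m}\le2e^{-\kappa T_n},\\
\sum_{m>n}e^{-S_m}\le2e^{-S_{n+1}},\qquad\sum_{m\le n}e^{T_m}\le2e^{T_n}.
\end{gathered}
\end{equation}

Let $r_{n,0},r_{n,1},r_{n,2}$ be the rows of $g_n$. With $k=k_n$, we have
\begin{equation}\label{E:rows}
r_{n,k}=r_{n-1,k}+\xi_nr_{n-1,0},\qquad r_{n,k'}=r_{n-1,k'},\qquad r_{n,0}=r_{n-1,0}+\eta_nr_{n,k}.
\end{equation}
Induction on $n$ shows that
\begin{equation}\label{E:sizes}
|r_{n,0}|\le2e^{T_n},\qquad|r_{n,k}-r_{n-1,k}|\le2e^{-G_n}\quad(k=1,2),
\end{equation}
and that $r_{n,1},r_{n,2}$ stay within $1/5$ of the corresponding rows of $I$. These statements involve only the first $n$ moves, so we may use them while a chain is being built. They also show that $r_{n,k}$ converges to a row $L_k$ for $k=1,2$.

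We call the chain \emph{steered} if the entries $(g_n)_{12}$ and $(g_n)_{21}$ tend to $0$. In that case
\begin{equation}\label{E:limit}
L_1=\lambda_1(-\alpha,1,0),\qquad L_2=\lambda_2(-\beta,0,1),
\end{equation}
with $4/5\le|\lambda_k|\le6/5$ and $|\alpha|,|\beta|\le1/4$. We call $(\alpha,\beta)$ the \emph{limit} of the chain.

\begin{proposition}\label{P:key}
The limit of a steered $\kappa$-chain lies in $\bB(\kappa/2)$.
\end{proposition}

The proof needs an estimate that compares the rows of $g_n$ with $L_1$ and $L_2$.

\begin{lemma}\label{L:estimate}
Fix a $\kappa$-chain. Let $x\in\HH^3$ and $z\in\RR$ satisfy $|r_{0,0}x|\le1$ and $|L_1x|,|L_2x|\le e^{-z}$. Put $w_n=1+e^{T_n-z}$. Then for all $n\ge0$ and $k=1,2$,
\begin{align}
|r_{n,0}x|&\le3w_n,\label{E:est1}\\
|r_{n,0}x-r_{0,0}x|&\le2e^{T_n-z}+10^{-3}w_n,\label{E:est2}\\
|r_{n,k}x-L_kx|&\le6e^{-S_{n+1}}+6e^{-z-\kappa T_n}.\label{E:est3}
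\end{align}
\end{lemma}

\begin{proof}
By \eqref{E:sizes}, the number $M=\sup_n|r_{n,0}x|/w_n$ is finite. By \eqref{E:rows} and \eqref{E:sums},
\begin{equation}\label{E:tail}
|r_{n,k}x-L_kx|\le M\sum_{m>n}e^{-S_m}w_{m-1}\le M\Big(2e^{-S_{n+1}}+e^{-z}\sum_{m>n}e^{-G_m}\Big).
\end{equation}
Inserting this into the last relation of \eqref{E:rows} gives
\begin{align*}
|r_{n,0}x-r_{0,0}x|&\le\sum_{l=1}^ne^{T_l}\big(e^{-z}+2Me^{-S_{l+1}}+10^{-4}Me^{-z}\big)\\
&\le2e^{T_n-z}+2\cdot10^{-4}Mw_n.
\end{align*}
Hence $M\le2+2\cdot10^{-4}M$, and so $M\le3$. This proves \eqref{E:est1} and \eqref{E:est2}. Then \eqref{E:est3} follows from \eqref{E:tail} and \eqref{E:sums}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
Let $y_1,y_2$ be real numbers with
\begin{equation}\label{E:cone}
z:=\min\{y_1,y_2\}\ge T_0,\qquad\max\{y_1,y_2\}\le(1+\kappa)z.
\end{equation}
Let $x\in Z\setminus\{0\}$ and $\lambda>0$ satisfy $|r_{0,0}x|\le\lambda$ and $|L_kx|\le\lambda e^{-y_k}$ for $k=1,2$. We claim that
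\begin{equation}\label{E:claim}
1014\,\lambda^3e^{-y_1-y_2}\ge1.
\end{equation}

Choose $n\ge1$ with $T_{n-1}\le z<T_n$, and consider
$$x'=u_{k_n}(\xi_n)g_{n-1}x=(r_{n-1,0}x,\ r_{n,1}x,\ r_{n,2}x).$$
This is a nonzero vector of $u_{k_n}(\xi_n)d^{(n-1)}\Lambda$, so $|x'_0||x'_1||x'_2|\ge1$ by \eqref{E:product}. Now apply Lemma \ref{L:estimate} to $x/\lambda$. By \eqref{E:est1}, $|x'_0|\le6\lambda$. Both $S_{n+1}$ and $z+\kappa T_n$ are at least $(1+\kappa)z\ge y_k$, so \eqref{E:est3} gives $|x'_k|\le13\lambda e^{-y_k}$. This proves \eqref{E:claim}.

Let $(\alpha,\beta)$ be the limit. Choose $N\in\NN$ with $N\cO^3\subset Z$, and choose $c\in(0,e^{-T_0})$ with $1014(2Nc)^3<1$. We show that $(\alpha,\beta)\in\Bad^{\HH}_{c^2}(t)$ whenever $|t-1/2|\le\kappa/2$. If not, there are $q,p_1,p_2\in\cO$ with $q\ne0$ and
$$|q|^{1-t}|\alpha q-p_1|<c^2,\qquad|q|^t|\beta q-p_2|<c^2.$$
Define $\tau$ by $|q|=ce^\tau$. Then $\tau\ge T_0$, and
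$$|\alpha q-p_1|\le ce^{-(1-t)\tau},\qquad|\beta q-p_2|\le ce^{-t\tau},\qquad|p_1|,|p_2|\le\tfrac54|q|.$$
Put
$$x=N(q,p_1,p_2),\qquad\lambda=2Nce^\tau,\qquad y_1=(2-t)\tau,\qquad y_2=(1+t)\tau.$$
Condition \eqref{E:cone} holds, because $z\ge\tau$ and $|y_1-y_2|\le\kappa\tau$. The bound on $g_0-I$ gives $|r_{0,0}x|\le\lambda$, and \eqref{E:limit} gives $|L_kx|\le\lambda e^{-y_k}$. So \eqref{E:claim} yields $1014(2Nc)^3\ge1$, a contradiction.
\end{proof}

For the dimension estimate we also need to recover the moves from the limit.

\begin{corollary}\label{C:separate}
Consider two steered $\kappa$-chains with limits $P$ and $\tilde P$, the data of the second being marked by tildes. Suppose that they have the same $g_0$ and the same first $n-1$ moves, and that both $n$-th moves have type $1$. Then, with an absolute implied constant,
$$|\xi_n-\tilde\xi_n|\ll|P-\tilde P|+e^{-S_{n+1}}+e^{-\tilde S_{n+1}}.$$
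\end{corollary}

\begin{proof}
Let $x=(1,P)$ and $\tilde x=(1,\tilde P)$. Then $L_1x=L_2x=0$ and $|r_{0,0}x-1|\le3/20$. Apply Lemma \ref{L:estimate} to $x/2$ and let $z\to\infty$. We get $|r_{n-1,0}x|\ge1/2$ and $|r_{n,1}x|\le12e^{-S_{n+1}}$. Likewise $|\tilde r_{n,1}\tilde x|\le12e^{-\tilde S_{n+1}}$. By \eqref{E:rows},
$$(\xi_n-\tilde\xi_n)\,r_{n-1,0}x=r_{n,1}x-\tilde r_{n,1}\tilde x+\tilde r_{n,1}(\tilde x-x).$$
Since $|\tilde r_{n,1}|\le6/5$, the result follows.
\end{proof}

\section{Proof of Lemma \ref{L:lower}}\label{S:lower}

Put $C_0=21+4C_3$. Given $\omega\ge1$, set
$$Q=\omega+C_0,\qquad\kappa=\frac1{4Q},\qquad\delta_m=2^m\delta_0\quad(m\ge0),$$
where $\delta_0$ is sufficiently large in terms of $\omega$. Implied constants in this section are absolute.

We build a family of steered $\kappa$-chains in rounds of five moves each. At any moment, let $g$ be the current matrix $g_n$ and let $T$ be the current number $T_n$. At the start of round $m$ we shall have
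\begin{equation}\label{E:induction}
T=Q\delta_m,\qquad|g_{12}|,|g_{21}|\le e^{-\delta_m}.
\end{equation}
Since $\GL_3(D)$ is dense in $\GL_3(\HH)$, we can choose $g_0$ with all entries of $g_0-I$ at most $e^{-\delta_0}$ in absolute value. With $T_0=Q\delta_0$, this gives \eqref{E:induction} for $m=0$. Now assume \eqref{E:induction} and write $\delta=\delta_m$.

\subsection{The free move}

Let $d$ be the current element of $\Delta$. Put
$$S=(Q+4)\delta,\qquad R_m=S+\omega\delta.$$
In the disc $\{\zeta\in\Pi_1(d):|\zeta|\le e^{-S}/2\}$ choose $N_m\gg e^{2\omega\delta}$ points at mutual distances at least $3C_2e^{-R_m}$, where $N_m$ depends only on $m$. For each of these points $\zeta$, Lemma \ref{L:aim} with $R=R_m$ gives a move of type $1$ with
\begin{equation}\label{E:free}
|\xi-\zeta|\le C_2e^{-R_m},\qquad|\xi|\le e^{-S},\qquad|\eta|\le e^{R_m+\delta}.
\end{equation}
The first move of the round is any one of these $N_m$ moves, with $(S_n,T_n)=(S,R_m+\delta)$. Its gap is $4\delta$.

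\subsection{Correcting an entry}

Suppose that the current matrix satisfies $|g_{k'k}|\le2e^{-\delta}$. We describe two moves that make this entry $O(e^{-3\delta})$. Put $\theta=-g_{k'k}g_{kk}^{-1}$, so that $|\theta|\le3e^{-\delta}$.

First apply Lemma \ref{L:turn} with this $\theta$, with $R=T+4\delta$ and with $\ell=2\delta$. We get a move $(\xi,\eta)$ of type $k$ and a point $\zeta$. Put $T'=\log|\eta|$, so that
$$T+4\delta\le T'\le T+(4+2C_3)\delta.$$
We record this move with $(S_n,T_n)=(T+4\delta,T')$, so its gap is $4\delta$. Let $g'$ be the new matrix. By \eqref{E:rows} and \eqref{E:sizes},
\begin{equation}\label{E:afterturn}
g'_{k'k}=g_{k'k},\qquad g'_{0k}=g_{0k}+\eta g'_{kk}=\eta\big(g_{kk}+O(e^{-4\delta})\big).
\end{equation}

Next apply Lemma \ref{L:aim} for the type $k'$, with the point $\zeta$ and with $R=T'+3\delta$. We get a move $(\xi',\eta')$ satisfying $|\eta'|\le e^{T'+4\delta}$ and
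\begin{equation}\label{E:afteraim}
\xi'\eta=\zeta\eta+O(e^{-3\delta})=\theta+O(e^{-3\delta}).
\end{equation}
In particular $|\xi'|\le e^{-T'-\delta/2}$. We record this move with $(S_n,T_n)=(T'+\delta/2,T'+4\delta)$, so its gap is $\delta/2$. By \eqref{E:afterturn} and \eqref{E:afteraim}, the new matrix $g''$ satisfies
$$g''_{k'k}=g_{k'k}+\xi'g'_{0k}=g_{k'k}+\theta g_{kk}+O(e^{-3\delta})=O(e^{-3\delta}).$$
Together the two moves increase $T$ by at most $(8+2C_3)\delta$.

\subsection{Completing the round}

After the free move we correct $g_{12}$, and then $g_{21}$. The five moves have types $1,2,1,1,2$. A move of type $1$ does not change $g_{21}$, and a move of type $2$ does not change $g_{12}$. The first, second and fourth moves have gap $4\delta$, so by \eqref{E:sizes} each of them changes these entries by at most $2e^{-4\delta}$. Hence each entry is at most $2e^{-\delta}$ when its correction begins, as was assumed. At the end of the round both entries are $O(e^{-3\delta})$, and so at most $e^{-2\delta}=e^{-\delta_{m+1}}$.

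During the round, $T$ increases by at most
$$(\omega+5)\delta+2(8+2C_3)\delta=Q\delta.$$
We enlarge the last number $T_n$ to $2Q\delta=Q\delta_{m+1}$, which restores \eqref{E:induction}. Every gap in the round is at least $\delta/2=\kappa\cdot2Q\delta$, so \eqref{E:chain} holds.

Fix all choices other than the free moves, as functions of the preceding free moves. Each sequence of free moves then gives a steered $\kappa$-chain. By Proposition \ref{P:key}, its limit lies in $\bB(1/(8Q))$.

\subsection{The dimension}

Choose the free moves uniformly and independently, and let $\nu$ be the distribution of the limit.

Suppose that two chains first differ in round $m$, with chosen points $\zeta\ne\tilde\zeta$. By \eqref{E:free} and the spacing of these points, their free moves satisfy
$$|\xi-\tilde\xi|\ge\tfrac13|\zeta-\tilde\zeta|\ge e^{-R_m}.$$
In both chains the following move has $S_{n+1}=R_m+5\delta_m$. So Corollary \ref{C:separate} gives an absolute constant $c_1>0$ such that the limits satisfy
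\begin{equation}\label{E:separated}
|P-\tilde P|\ge c_1|\zeta-\tilde\zeta|\ge c_1e^{-R_m}.
\end{equation}

Let $U\subset\HH^2$ be a ball of diameter less than $c_1e^{-r}$, where $r$ is large. Choose $m$ with $R_{m-1}\le r<R_m$; then $m=O(\log r)$. By \eqref{E:separated}, all chains with limit in $U$ agree before round $m$, and the points $\zeta$ that they choose in round $m$ lie in a set of diameter at most $e^{-r}$. There are $O(e^{2(R_m-r)})$ such points. Hence
\begin{align*}
\nu(U)&\ll\min\big\{1,\ e^{2(R_m-r)}N_m^{-1}\big\}\prod_{l<m}N_l^{-1}\\
&\le e^{O(m)}\exp\Big(-2\omega(\delta_m-\delta_0)-2\max\{0,\ r-(Q+4)\delta_m\}\Big).
\end{align*}
Put $\vartheta=\omega/(Q+4)<1$. Then
$$\omega\delta_m+\max\{0,\ r-(Q+4)\delta_m\}\ge\vartheta r,$$
and so $\nu(U)\ll e^{2\omega\delta_0}r^{O(1)}e^{-2\vartheta r}$. By the mass distribution principle, $\dim_H\bB(1/(8Q))\ge2\vartheta$. This proves Lemma \ref{L:lower}. \qed

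\section{Proof of Lemma \ref{L:entropy}}\label{S:entropy}

Let $g$ and $\bL$ be given by Theorem \ref{T:EL}. We transport the rational structure of $M_3(\HH)$ by conjugation with $g$, so that the Lie algebra $\fl$ of $\bL(\RR)$ contains the Lie algebra $\fa$ of $A$. Then $\fl$ is the sum of its diagonal part and the spaces $\fl_{lm}=\fl\cap\HH E_{lm}$, $l\ne m$. Since $\bL$ is reductive, $\dim\fl_{lm}=\dim\fl_{ml}$. The Margulis--Ruelle inequality on the closed orbit gives
\begin{equation}\label{E:ruelle}
h_\mu(a)\le\dim\fl_{10}+\dim\fl_{20}.
\end{equation}
As $\HH$ has no zero divisors, $\fl_{lm}\ne0$ and $\fl_{mp}\ne0$ imply $\fl_{lp}\ne0$ for distinct $l,m,p$. So the number of pairs $\{l,m\}$ with $\fl_{lm}\ne0$ is $0$, $1$ or $3$. If it is $0$, then $h_\mu(a)=0$.

In the other two cases we use the following observation. An idempotent of $M_3(\HH)$ that commutes with $\fa$ is diagonal with entries $0$ or $1$. If it also commutes with a nonzero $\fl_{lm}$, then its $l$-th and $m$-th entries agree.

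\smallskip

\noindent\emph{One pair.} Let this pair be $\{l,m\}$. The elements of $\fa$ whose $l$-th and $m$-th entries agree are central in $\fl$. Let $F$ be the unital $\QQ$-algebra generated by the rational points of the center of $\fl$. It is a product of number fields. By the observation, $F\otimes\RR$ has exactly two primitive idempotents. They are the projections of $\HH^3$ onto the coordinates $l,m$ and onto the third coordinate.

If $F$ were not a field, these projections would be rational. The determinant on the image of one of them would then be a $\QQ$-character of $\bL$ that is nontrivial on $A$. This is impossible, because the central torus of $\bL$ is anisotropic. So $F$ is a field with two archimedean places, and $D^3$ is a vector space over $F$. The two images have real dimensions $8$ and $4$, so the place belonging to the coordinates $l,m$ is complex.

Thus some element of $F\otimes\RR$ has square $-1$ on these coordinates. It commutes with $\fa$, so it acts there as $\diag(z_l,z_m)$ with $z_l^2=z_m^2=-1$. It also commutes with $\fl_{lm}$, so
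$$\fl_{lm}\subset\{xE_{lm}:\ z_lx=xz_m\}.$$
The space on the right has real dimension $2$. At most one term in \eqref{E:ruelle} is nonzero, so $h_\mu(a)\le2$.

\smallskip

\noindent\emph{Three pairs.} Now $\fl$ has a simple ideal $\fs$ that contains $\fa$ and all the $\fl_{lm}$, and whose restricted root system has type $A_2$. Since $\dim\fs\le35$, the classification of real simple Lie algebras shows that $\fs$ is $\mathfrak{sl}_3(\RR)$, $\mathfrak{sl}_3(\CC)$ or $\mathfrak{sl}_3(\HH)$. In the first case \eqref{E:ruelle} gives $h_\mu(a)\le2$.

In the other two cases, let $\bL'$ be the $\QQ$-simple factor of $\bL$ whose Lie algebra contains $\fs$. We claim that $\bL'$ is isotropic over $\QQ$. If $\fs=\mathfrak{sl}_3(\HH)$, then $\bL'=\bG$ and the claim is clear.

Suppose that $\fs\cong\mathfrak{sl}_3(\CC)$. Its complexification is a product of two copies of $\mathfrak{sl}_3$ inside $M_3(\HH)\otimes\CC=M_6(\CC)$. So $\CC^6$ is the sum of two nonisomorphic irreducible modules of dimension $3$. The commutant of $\fs$ in $M_3(\HH)$ is therefore a semisimple algebra of dimension $2$. By the observation it has no nontrivial idempotents, so it is isomorphic to $\CC$.

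It follows that $\fl$ has no other simple ideal. So $\fs$ is the Lie algebra of $\bL'$, and its rational commutant is an imaginary quadratic field $K\subset M_3(D)$. The centralizer of $K$ in $M_3(D)$ is a central simple $K$-algebra of degree $3$ that is Brauer equivalent to $D\otimes K$. Its index divides both $3$ and $2$, so it is $M_3(K)$. Comparing dimensions, we get $\bL'=\mathrm{Res}_{K/\QQ}\SL_3$. This proves the claim.

Since $\bL'(\RR)$ contains $A$, the group $\bL'$ is not a factor of $\bL_R$. It is not a factor of $\bL_I$ either, because $\mu$ has compact support and $\bL'$ is isotropic. So it is a factor of $\bL_Z$, and $h_\mu(a)=0$. This proves Lemma \ref{L:entropy}, and with it Theorem \ref{T:main}. \qed

\end{document}
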